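\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inf}{\mathcal{I}}
\DeclareMathOperator{\plot}{plot}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\sign}{sign}

\title{Tight Bounds for 321-Avoiding Superpatterns,\\ and Dominance Drawings of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the shortest permutation containing every $321$-avoiding permutation of length $n$ has length $\Theta(n\log^2 n/\log\log n)$. The smallest universal point sets for dominance drawings of width-two partial orders have the same order of growth. Bannister, Devanny, and Eppstein gave upper bounds of $O(n^{3/2})$ for both problems, and asked whether the permutations with no decreasing subsequence of length $r+1$ have superpatterns of size $O(n^{2-1/r})$. We show that they do, and that size $n^{2-2/r+o(1)}$ suffices for every fixed~$r\ge2$.
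\end{abstract}

\section{Introduction}

A point set is \emph{universal} for a class of graphs and a style of drawing if every $n$-vertex graph in the class can be drawn in that style on some of its points. In a \emph{dominance drawing} of a directed acyclic graph or partial order, $u$ can reach $v$ exactly when neither coordinate of $u$ exceeds the corresponding coordinate of $v$. Only the relative order of the coordinates matters, so universal point sets for this style correspond to \emph{superpatterns}, permutations that contain all length-$n$ members of a permutation class.

Superpatterns for the class of all permutations have quadratic length; see the survey of Engen and Vatter~\cite{EV}. Bannister, Cheng, Devanny, and Eppstein~\cite{BCDE} studied proper classes and reduced planar straight-line drawing to the $213$-avoiding case, for which Gordon~\cite{Gor} recently obtained length $n^{1+o(1)}$. For layered permutations the optimal length is known exactly and has order $n\log n$~\cite{AEPV}. For $321$-avoiding permutations, which arise from partial orders of width two, Bannister, Devanny, and Eppstein~\cite{BDE} gave superpatterns of size $22n^{3/2}+O(n)$. We know of no published improvement. They asked for nontrivial lower bounds, and for an extension of their bound to longer decreasing patterns. Superpatterns that must themselves avoid $321$, and the corresponding universal graphs, are studied in~\cite{AKLV,ALM}; we impose no such restriction.

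\paragraph{New results.}
We answer both questions. We prove that
\begin{itemize}\itemsep0pt
\item the $321$-avoiding permutations have superpatterns of size $O(n\log^2n/\log\log n)$ (Theorem~\ref{thm:upper});
\item every such superpattern has size $\Omega(n\log^2n/\log\log n)$ (Theorem~\ref{thm:lower});
\item for fixed $r\ge2$, the permutations avoiding $(r+1)\cdots21$ have superpatterns of size $n^{2-2/r+o(1)}$, below the bound $O(n^{2-1/r})$ proposed in~\cite{BDE} (Theorem~\ref{thm:general}); and
\item the same bounds, including the lower bound, hold for universal point sets for dominance drawings (Theorems~\ref{thm:dom} and~\ref{thm:domtwo}).
\end{itemize}

\paragraph{Related techniques.}
Our encoding of permutations by words is essentially the omnibus encoding of Albert, Brignall, Ru\v{s}kuc, and Vatter~\cite{ABRV}. The first construction changes labels one digit at a time, as in monotone routing on a butterfly~\cite{Lei}. Gradual relabeling of a sequence of ordered sets also underlies the labeling schemes of Dujmovi\'c \emph{et al.}~\cite{DEG}. The second construction uses a continuous form of fractional cascading~\cite{CG}. Its exponent comes from covering each class of points twice by path-like structures, an idea used by Alon and Capalbo~\cite{AC} for bounded-degree graphs. The lower bound rests on a limitation of nondeterministic approximate counting; for the deterministic problem, see Wang~\cite{Wang}.

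\section{Preliminaries and notation}

\paragraph{Permutations, patterns, and superpatterns.}
We identify a permutation $\sigma$ with $\plot(\sigma)=\{(i,\sigma_i)\}$, and write $S_n(\pi)$ for the length-$n$ permutations that avoid $\pi$. A point set \emph{contains} $\sigma$ if some of its points, with no coordinate repeated, are ordered like $\plot(\sigma)$. Breaking ties turns a point set into a permutation of the same size without losing any pattern, so it suffices to construct point sets. The \emph{direct sum} of permutations places each one above and to the right of the previous one. We write $\log$ for the binary logarithm, and assume that $n$ is sufficiently large.

\begin{lemma}\label{lem:curves}
If $\sigma$ avoids $(r+1)\cdots21$, then $\plot(\sigma)$ is covered by the graphs of increasing homeomorphisms $\phi_1>\dots>\phi_r$ of $\R$. For any $a<b$, increasing reparametrizations of the two axes turn $\phi_a$ into $x\mapsto x$ and $\phi_b$ into $x\mapsto x-1$.
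\end{lemma}
\begin{proof}
Let the \emph{class} of a point be the length of the longest decreasing subsequence ending there. Each class is increasing, so some $\phi_1$ passes through class~$1$. Suppose $\phi_i$ passes through class $i$, and reparametrize the vertical axis to make it the identity. Each point of class $i+1$ has a point of class $i$ to its upper left, so it lies below the diagonal. Interpolating these points linearly, with slope one beyond the ends, gives $\phi_{i+1}<\phi_i$. (For an empty class take $x-1$.)

For the second claim, make $\phi_a$ the identity. Then $\phi_b(x)<x$, so the images of $[\phi_b(0),0)$ under the powers of $\phi_b$ tile $\R$. Map this interval to $[-1,0)$ and extend the map to a conjugacy.
\end{proof}

\paragraph{Words.}
Given a word $\omega$ of $n$ positive integers, form a permutation $\pi(\omega)$ by placing the $p$th letter, of value $i$, at
\[
\Bigl(\lceil i/2\rceil+\tfrac{p}{n+1},\ \lfloor i/2\rfloor+\tfrac{p}{n+1}\Bigr).
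\]
Thus \emph{column} $s$ holds the letters $2s-1$ and $2s$, and \emph{row} $s$ holds the letters $2s$ and $2s+1$. Columns are ordered horizontally, and rows vertically, by position in the word. Two points form an inversion exactly when their letters are $i+1$ and $i$, with $i+1$ occurring first.

\begin{lemma}\label{lem:words}
Every $\pi(\omega)$ avoids $321$. Every member of $S_n(321)$ is $\pi(\omega)$ for a word with letters between $2$ and $3n+2$.
\end{lemma}
\begin{proof}
The points of $\pi(\omega)$ lie on the lines $y=x$ and $y=x-1$. Conversely, Lemma~\ref{lem:curves} puts any $321$-avoiding permutation on these lines. Translate it into the region $x,y>1$ and slide its points slightly so that their fractional parts are distinct and nonzero. Reading them in order of fractional part gives a word. If three consecutive values below the largest letter are missing, subtracting two from all larger letters preserves the permutation. Repeating this makes all letters at most $3n$. Finally, add two to every letter.
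\end{proof}

\paragraph{Information and estimation.}
We write $H$ for entropy and $\Inf$ for mutual information, in nats. Let $X$ be a finitely valued random vector and $\zeta$ an independent standard Gaussian vector, and put
$\mmse(X,\lambda)=\E\bigl|X-\E[X\mid X+\lambda\zeta]\bigr|^2$.
Guo, Shamai, and Verd\'u~\cite[Theorem~2]{GSV} proved that
\[
\frac{d}{d\rho}\,\Inf(X;\sqrt\rho X+\zeta)=\frac12\mmse(X,\rho^{-1/2}).
\]
The error is nondecreasing in $\lambda$ and the information is at most $H(X)$. Integrating over the intervals $[\lambda_j^{-2}/4,\lambda_j^{-2}]$ therefore gives
\begin{equation}\label{eq:mmse}
\sum_j \mmse(X,\lambda_j)/\lambda_j^2\le\tfrac83H(X)\qquad\text{whenever }\lambda_{j+1}=\lambda_j/2 .
\end{equation}
We also use the Gaussian channel bound and Pinsker's inequality~\cite{CT}: for any orthonormal basis $\{e\}$, any uniformly random sign $\xi$, and any random variable $Y$,
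\begin{equation}\label{eq:channel}
2\,\Inf(X;X+\lambda\zeta)\le\sum_e\ln\Bigl(1+\frac{\E (X\cdot e)^2}{\lambda^2}\Bigr),
\qquad
\E\bigl(\E[\xi\mid Y]\bigr)^2\le2\,\Inf(\xi;Y).
\end{equation}

\section{Superpatterns}

\paragraph{321-avoiding permutations.}
Put $L=\lceil\log(8n+8)\rceil$, $b=\lceil\frac12\log L\rceil$, $q=2^b$, and $Q=q^q$, so that $Q\ge\max(4q,2L)$. For $g\ge0$, divide the integers into aligned \emph{cells} of length $P_g=Q^{g+2}$. The cell containing $x$ has \emph{clock} $c_g(x)=\lfloor x/P_g\rfloor\bmod q$. Let $R$ be the smallest symmetric relation on $\Z$ that contains
\begin{enumerate}\itemsep0pt
\item the pairs $(x,x)$ and $(x,x+2^j)$ for $0\le j\le L$; and
\item the pairs $(x,\ x+P_g-aQ^gq^{c_g(x)})$ for $0\le a<q$ and all $g$ with $Q^{g+3}\le2^L$.
\end{enumerate}
There are at most $L/(bq)$ such values of $g$, so $|R\cap[0,N)^2|=O(NL)$ for every $N$. The pairs of the second type change a whole base-$q$ digit at once, and the clock limits which digits are available at each place.

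Fix an integer $\alpha$ and a power of two $W$ with $4\le W\le2^L$. A \emph{labeling} of a linearly ordered set $V$ is a strictly increasing map $z\colon V\to\{0,\dots,W-1\}$. It is \emph{compact} if its image is $\{0,\dots,|V|-1\}$. A \emph{move} replaces $z$ by a labeling $z'$ such that $(\alpha'+z(v),\alpha'+z'(v))\in R$ for all $v\in V$ and all $\alpha'\equiv\alpha\pmod W$. Moves are reversible. Put
\[
\tau=\lceil3L/b\rceil+3bq=O(\log n/\log\log n).
\]

\begin{lemma}\label{lem:route}
There is a set $\Sigma$ of at least $W/4$ labels such that every labeling with values in $\Sigma$ can be made compact in exactly $\tau$ moves.
\end{lemma}
\begin{proof}
Let $G$ be the number of $g\ge0$ with $Q^{g+3}\le W$. Let $\Sigma$ consist of the integers $z\in[0,W/2)$ for which $(\alpha+z)\bmod P_g\ge Q^{g+1}$ for all $g<G$. Each $g$ excludes a $1/Q$ fraction of $[0,W/2)$, so $|\Sigma|\ge W/4$.

Let $z$ take values in $\Sigma$, and number the elements of $V$ from zero. Then $e_i=z(i)-i$ is nonnegative and nondecreasing. Hence, for every power of two $M$,
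\[
z^{(M)}(i)=i+M\lfloor e_i/M\rfloor=z(i)-(e_i\bmod M)
\]
is a labeling. We have $z^{(1)}=z$, and $z^{(W)}$ is compact.

For $g<G$ we pass from $z^{(Q^g)}$ to $z^{(Q^{g+1})}$ in $2q+1$ moves. By the definition of $\Sigma$, the cell containing $\alpha+z^{(M)}(i)$ is the same for all $M\le Q^{g+1}$. Group the elements by this cell. The first $2q$ moves use pairs of the second type, and each carries every group into the next cell, advancing its clock by one. A group uses $a=0$ until its clock reads zero. During the next $q$ moves, when its clock reads $c$, it passes from $z^{(M)}$ to $z^{(qM)}$ for $M=Q^gq^c$, apart from the common shift. For element $i$ this means taking $a=\lfloor e_i/M\rfloor\bmod q$. Afterwards the group again uses $a=0$.

Order is preserved within a group because its elements use the same $M$, and between groups because they occupy different cells. The total shift $2qP_g$ is a power of two and at most $W/2$. So the labels stay below $W$, and one more move undoes the shift. Since $qP_g$ divides $W$, replacing $\alpha$ by $\alpha'$ changes no clock.

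These stages take at most $3L/b$ moves. Each $z^{(2M)}$ is one move from $z^{(M)}$, and $W<Q^{G+3}$, so at most $3bq$ further moves reach $z^{(W)}$. Moves that change nothing bring the total to $\tau$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an $S_n(321)$-superpattern of size $O(n\log^2n/\log\log n)$.
\end{theorem}
\begin{proof}
We show that $R\cap[0,N)^2$ contains every member of $S_n(321)$, for some $N=O(\tau n)$. Take a word as in Lemma~\ref{lem:words}. For $g\ge0$ let $V_g$ be the set of positions whose letter $i$ satisfies $|i-4\tau g|\le2\tau+2$. Each position belongs to at most two of these sets.

Let \emph{phase} $g$ consist of the steps $s=2\tau g+1,\dots,2\tau(g+1)$. Its \emph{width} $W$ is the least power of two that is at least $4(|V_g\cup V_{g+1}|+1)$. Put $\alpha_1=0$, and let $\alpha_{s+1}-\alpha_s$ be the width of the phase containing $s$. Within a phase, $\alpha_s$ is constant modulo $W$.

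Apply Lemma~\ref{lem:route} with this residue, and label $V_g\cup V_{g+1}$ from $\Sigma$. In the first $\tau$ steps of the phase, move from the compact labeling of $V_g$ to the restriction of this labeling to $V_g$. In the last $\tau$ steps, move from its restriction to $V_{g+1}$ to the compact labeling of $V_{g+1}$. Let $z_s$ be the labeling after step $s$, taking the labeling of the union at the middle of a phase, and let $z_0$ be the compact labeling of $V_0$. Then $z_s$ is defined at all positions with letters $2s$, $2s+1$, or $2s+2$.

Give a position $p$ in column $s$ the $x$-coordinate $\alpha_s+z_{s-1}(p)$, and a position $p$ in row $s$ the $y$-coordinate $\alpha_s+z_s(p)$. These coordinates lie in $[\alpha_s,\alpha_{s+1})$ and increase with $p$, so the resulting points form the required pattern. A point with letter $2s$ belongs to $R$ because step $s$ is a move. A point with letter $2s+1$ belongs to $R$ because its coordinates differ by the power of two $\alpha_{s+1}-\alpha_s$.

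Only $O(n/\tau)$ phases are needed, so all coordinates are below $\sum_g16\tau(|V_g|+|V_{g+1}|+1)=O(\tau n)$.
\end{proof}

\paragraph{Longer decreasing patterns.}
For $r$ increasing sequences we write each coordinate as a string of digits. Each digit is chosen to suit two of the sequences, so that along those two it is nearly determined by the corresponding digit of the other coordinate.

\begin{theorem}\label{thm:general}
For every fixed $r\ge2$, there is an $S_n((r+1)\cdots21)$-superpattern of size
\[
n^{2-2/r}\exp\bigl(O(\log^{3/4}n)\bigr).
\]
\end{theorem}
\begin{proof}
Take a permutation in the class and its curves $\phi_i$ from Lemma~\ref{lem:curves}. Let $\mu_0$ be Lebesgue measure on $[0,n]$. Let $\mu_{j+1}$ be $1/(4r)$ times the sum of the images of $\mu_j$ under the $2r$ maps $\phi_i^{\pm1}$, and put $\mu=\sum_j\mu_j$. This measure has no atoms and has total mass $2n$. Each $\phi_i^{\pm1}$ increases the measure of an interval by a factor of at most $4r$. We use $\mu$ on both axes.

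Put $h=\lceil\log^{1/4}n\rceil$, $J=rh$, $B=(4n)^{1/J}$, and $m_j=2n/B^j$. Let $G_j$ be a finite set containing one point at which the distribution function of $\mu$ equals each positive multiple of $m_j$ below $2n$.

\emph{Cuts.} We construct nested finite sets of cuts $X_j$ and $Y_j$ on the two axes, starting with $X_0=Y_0=\emptyset$. Assign to the steps $j=1,\dots,J$ all combinations of a pair $(a,b)$ from the list $(1,2),\dots,(r-1,r),(1,r)$ and a residue $\rho$ modulo $h$. At step $j$, identify the two axes using coordinates, fixed once for each pair, in which $\phi_a(x)=x$ and $\phi_b(x)=x-1$. Call the intervals $[\rho+ih,\rho+(i+1)h)$, $i\in\Z$, \emph{towers}. The \emph{closure} of a set consists of the integer translates of its points that stay in the same tower.

Let $C_j$, the set of \emph{coarse cuts}, be the closure of $X_{j-1}\cup Y_{j-1}$. Let $X_j$ and $Y_j$ both be the closure of $C_j$ together with the copies of $G_j$ on the two axes. The \emph{blocks} of $X_j$ or $Y_j$ are the intervals, closed on the left, into which it divides its axis. They have measure at most $m_j$.

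Put $K=12h(4r)^{2h}$. We claim that an interval of measure at most $m_j$ on either axis contains at most $K^j$ cuts of step $j$. Each such cut is the image of a previous cut or a point of $G_j$ under one of at most $4h$ maps, each composed of at most $2h$ maps $\phi_i^{\pm1}$. Under one of these maps, the preimage of the interval is covered by $(4r)^{2h}$ intervals of measure at most $m_j$. By induction each of them contains at most $K^{j-1}+2$ of the source points, which proves the claim. The same argument shows that an interval of measure at most $m_{j-1}$ contains at most $K^j$ points of $C_j$.

\emph{Addresses.} For $x$ on the horizontal axis, let $u$ and $u'$ be the last points of $X_{j-1}$ and $C_j$ that are at most $x$, or $-\infty$ if there are none. Put
\[
\alpha_j(x)=|C_j\cap(u,x]|\le K^J,\qquad \beta_j(x)=|X_j\cap(u',x]|\le\lceil B\rceil K^J .
\]
Within a block of $X_{j-1}$, the pair $(\alpha_j,\beta_j)$ increases lexicographically from each block of $X_j$ to the next. Since $m_J=1/2$, the \emph{addresses} $(\alpha_1,\beta_1,\dots,\alpha_J,\beta_J)$ of $1,\dots,n$ are strictly increasing in lexicographic order. Define addresses on the vertical axis in the same way. Under the identification made at step $j$, the function $\beta_j$ is the same on both axes.

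Call step $j$ \emph{good} for a point $(x,y)$ if $\beta_j(x)\le K^J$ or $0\le\beta_j(x)-\beta_j(y)\le K^J$. All $h$ steps for the pair $(a,b)$ are good for points on $\phi_a$. Consider a point $(x,x-1)$ on $\phi_b$, and let $\lambda$ be the measure of $(x-1,x]$ on the horizontal axis.
\begin{itemize}\itemsep0pt
\item If $\lambda\le m_j$, then $(x-1,x]$ contains at most $K^J$ cuts. If one of them is coarse then $\beta_j(x)\le K^J$, and otherwise $0\le\beta_j(x)-\beta_j(x-1)\le K^J$.
\item If $\lambda>m_{j-1}$, then $(x-1,x]$ contains a coarse cut. For all but two residues $\rho$, the interval $(x-2,x]$ lies in one tower. Translation by $-1$ then matches the cuts and coarse cuts of $(x-1,x]$ with those of $(x-2,x-1]$, so $\beta_j(x)=\beta_j(x-1)$.
\item The remaining case, $m_j<\lambda\le m_{j-1}$, occurs for at most one $j$.
\end{itemize}
Each curve occurs twice in our list of pairs, so every point of the permutation has at least $2h-6$ good steps.

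Now take the set of all pairs of addresses within the stated bounds that have at least $2h-6$ good steps. It does not depend on the permutation, and it contains the permutation. A good step has $K^{O(J)}B$ possible values and any step has $K^{O(J)}B^2$. The size of the set is therefore at most
\[
K^{O(J^2)}B^{2J-2h+6}=e^{O(h^3)}(4n)^{2-2/r+6/(rh)},
\]
which is the claimed bound.
\end{proof}

\section{Lower bound}

Our hard patterns have $t\approx\log n/\log\log n$ columns. At each of $m$ places, one randomly chosen column receives $t$ extra points. A short superpattern has only polynomially many ways to represent a typical cross-section of such a pattern. We show that this is too few to keep track of the space used by each column, so that many columns must have room for extra points at a constant fraction of all places. This costs a factor of $t$. Using $\Omega(\log n)$ values of $m$ costs another logarithmic factor.

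\subsection{Random majority functions}

For a dyadic interval $I\subseteq[0,1)$, let $h_I$ be $1$ on its left half, $-1$ on its right half, and zero elsewhere. The \emph{level} of $I$ is $j$ if $|I|=2^{-j}$. For odd $d$, give the intervals of levels $0,\dots,d-1$ independent uniformly random signs $\xi_I$. We call
\[
\psi=\sign\sum_I\xi_Ih_I
\]
a \emph{majority function of depth $d$}. The functions $\psi$ and $-\psi$ have the same distribution.

For any fixed signs and uniformly random $x$, the $d$ nonzero terms $\xi_Ih_I(x)$ are independent uniformly random signs. Consequently $\int\psi=0$, and the Haar expansion of $\psi$ is
\[
\psi=\sum_{j<d}\psi^j,\qquad \psi^j=\sum_{I\text{ of level }j}c_I\xi_Ih_I ,
\]
where $c_I$ is the probability that $d-j-1$ random signs cancel the $j$ terms from the proper ancestors of $I$. Thus $c_I$ depends only on signs of levels below $j$. A sum of $i$ random signs takes any one value with probability at most $(i+1)^{-1/2}$. So $c_I\le(d-j)^{-1/2}$, and the mean of $c_I$ over level $j$, which is the probability that $d-1$ signs sum to zero, is at most $d^{-1/2}$. In particular,
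\begin{equation}\label{eq:level}
\int(\psi^j)^2\le\bigl(d(d-j)\bigr)^{-1/2}.
\end{equation}

In the next three lemmas, the random curves are defined on the same finite probability space as the signs and may depend on them arbitrarily.

\begin{lemma}\label{lem:lipschitz}
Let $\psi_1,\dots,\psi_k$ be independent majority functions of depth $d$. Let $F=(F_1,\dots,F_k)$ consist of random piecewise linear $1$-Lipschitz functions on $\R/\Z$ with $F_s(0)=0$. If $\int_0^1H(F(x))\,dx\le\gamma kd$ and $\gamma\ge\ln(2d)/d$, then
\[
\frac1k\sum_s\E\int_0^1F_s'\psi_s\le O(\gamma^{1/128}).
\]
\end{lemma}
\begin{proof}
Write $\langle f,g\rangle=\frac1k\sum_s\E\int f_sg_s$, with associated norm $\|\cdot\|$. Since $\|F'\|\le1=\|\psi\|$, we may assume $\gamma\le1$. For $0\le j<d$ put
\[
\eta=\gamma^{1/32},\qquad\kappa=\gamma^{1/4},\qquad\ell_j=2^{-j-1},\qquad\lambda_j=\frac{\ell_j}{\kappa\sqrt d}.
\]
Let $\Delta_jF(x)=F(x+\ell_j)-2F(x)+F(x-\ell_j)$, and define
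\[
a_j(x)=\frac{d}{k\ell_j^2}\,\E|\Delta_jF(x)|^2,\qquad b_j(x)=\frac{\mmse(F(x),\lambda_j)}{k\lambda_j^2}.
\]

\emph{Choosing grids.} Parseval's identity and the estimate $\sum_j\sin^4(\pi\omega\ell_j)/\ell_j^2=O(\omega^2)$ give $\sum_j\int a_j=O(d)$. Inequality~\eqref{eq:mmse} gives $\sum_j\int b_j=O(\gamma d)$. For some $\theta_j\in[0,\eta\ell_j]$, the mean of $a_j+b_j/\gamma$ on the grid $\Gamma_j=\theta_j+\ell_j\Z$ is at most $1/\eta$ times its integral. Fix these grids. The means $\bar a_j$ and $\bar b_j$ on $\Gamma_j$ satisfy
\begin{equation}\label{eq:means}
\sum_j\bar a_j=O(d/\eta),\qquad\sum_j\bar b_j=O(\gamma d/\eta).
\end{equation}

\emph{Shifting.} Let $\mathcal J=\{j:d-j\ge\eta d\}$. By~\eqref{eq:level}, the levels outside $\mathcal J$ have total squared norm at most $2\sqrt\eta$. Put $\tilde\psi^j(x)=\psi^j(x-\theta_j)$. As $\psi^j$ is constant on aligned intervals of length $\ell_j$, we have $\|\psi^j-\tilde\psi^j\|^2\le4\eta\|\psi^j\|^2$. These differences are mutually orthogonal, because each is determined by the signs up to its own level and has mean zero given the signs of earlier levels. Hence
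\begin{equation}\label{eq:shift}
\langle F',\psi\rangle\le\sum_{j\in\mathcal J}\langle F',\tilde\psi^j\rangle+O(\eta^{1/4}).
\end{equation}

\emph{One level.} Fix $j\in\mathcal J$. For $I$ of level $j$, let $x_I\in\Gamma_j$ be its midpoint plus $\theta_j$. Integration gives
\[
\langle F',\tilde\psi^j\rangle=-\frac1k\sum_{s,I}\E\bigl[c_{I,s}\,\xi_{I,s}\,\Delta_jF_s(x_I)\bigr].
\]
For $x\in\Gamma_j$ let $Y_x=F(x)+\lambda_j\zeta_x$, with independent standard Gaussian vectors $\zeta_x$, and put $\hat F(x)=\E[F(x)\mid Y_x]$. Let $Y$ be the collection of all $Y_x$, and $\mathcal S$ the collection of all signs of levels below $j$. Define
\[
\hat\xi_{I,s}=\E[\xi_{I,s}\mid Y,\mathcal S],\qquad e_j=\frac{\ell_j}{k}\sum_{s,I}\E\,\hat\xi_{I,s}^2 .
\]
The product $c_{I,s}\Delta_j\hat F_s(x_I)$ is a function of $Y$ and $\mathcal S$. Suppressing indices, it follows that
\[
\E[c\,\xi\,\Delta_jF]=\E\bigl[c\,(\xi-\hat\xi)\,\Delta_j(F-\hat F)\bigr]+\E\bigl[c\,\hat\xi\,\Delta_jF\bigr].
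\]
Here $c\le(\eta d)^{-1/2}$ and $\E(\xi-\hat\xi)^2\le1$. The grid has $1/\ell_j$ points, and $\Delta_j$ has operator norm at most $4$ on it. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:one}
\langle F',\tilde\psi^j\rangle\le\frac1{d\sqrt\eta}\Bigl(\frac{4\sqrt{\bar b_j}}{\kappa}+\sqrt{\bar a_je_j}\Bigr).
\end{equation}

\emph{Bounding $e_j$.} The signs of level $j$ are independent of each other and of $\mathcal S$. Pinsker's inequality, the chain rule, and data processing therefore give
\[
\sum_{s,I}\E\,\hat\xi_{I,s}^2\le2\sum_{s,I}\Inf(\xi_{I,s};Y\mid\mathcal S)\le2\,\Inf(F|_{\Gamma_j};Y).
\]
Choose a real orthonormal eigenbasis of $\Delta_j$ on $\Gamma_j$. Its eigenvalues are $-4\sin^2(\pi\omega\ell_j)$ for $0\le\omega<1/\ell_j$; call their squares $w_\omega$. Let $y_{s,\omega}$ be the second moment of the corresponding coefficient of $F_s/\lambda_j$. By~\eqref{eq:channel} and the definition of $\bar a_j$,
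\[
e_j\le\frac{\ell_j}k\sum_{s,\omega}\ln(1+y_{s,\omega}),\qquad
\frac{\ell_j}k\sum_{s,\omega}w_\omega y_{s,\omega}=\kappa^2\bar a_j .
\]
We have $\ln(1+y)\le6y^{1/6}$ and $\ell_j\sum_{\omega\ne0}w_\omega^{-1/5}=O(1)$. By H\"older's inequality, the terms with $\omega\ne0$ contribute $O((\kappa^2\bar a_j)^{1/6})$ to $e_j$. Also $y_{s,0}\le d/\ell_j^3$, so the terms with $\omega=0$ contribute $O(\ln(2d))$ in total over all $j$. By concavity and~\eqref{eq:means},
\[
\frac1d\sum_{j\in\mathcal J}e_j=O\bigl((\kappa^2/\eta)^{1/6}+\gamma\bigr)=O\bigl((\kappa^2/\eta)^{1/6}\bigr).
\]
Summing~\eqref{eq:one} by Cauchy--Schwarz and substituting in~\eqref{eq:shift}, we obtain
\[
\langle F',\psi\rangle\le O\bigl(\gamma^{1/2}/(\kappa\eta)+\kappa^{1/6}\eta^{-13/12}+\eta^{1/4}\bigr)=O(\gamma^{1/128}).\qedhere
\]
\end{proof}

We extend this to monotone curves by a Calder\'on--Zygmund decomposition, rounded so as to keep the entropy small.

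\begin{lemma}\label{lem:monotone}
Fix $A\ge1$, and let $\psi_1,\dots,\psi_k$ be independent majority functions of depth $d\ge\sqrt k/A$. Let $Z_1,\dots,Z_k$ be random increasing bijections of $[0,1]$, linear on each dyadic interval of level $d$. If, for each $x$, the vector $Z(x)$ takes at most $\exp(Ad\sqrt k)$ values, then
\[
\frac1k\sum_s\E\int_0^1(1+\psi_s)\ln Z_s'\le O_A(k^{-1/2048}).
\]
\end{lemma}
\begin{proof}
Put $\Lambda=Ad\sqrt k$, $T=2k^{1/1024}$, and $\delta=1/(4k)$. Consider the maximal dyadic intervals $I$ on which $Z_s$ has mean slope greater than $T$. Their mean slopes are at most $2T$, and their union $\Omega_s$ has length at most $1/T$.

Let $G_s=Z_s$ outside these intervals and at their endpoints. Divide each $I$ into two end pieces of length $\delta|I|$ and a middle piece. At the two dividing points, let $G_s$ be the value of the chord of $Z_s$ over $I$, rounded down to a multiple of $\delta|I|$. Interpolate linearly. Rounding changes each slope by at most one, so $0\le G_s'\le3T$ everywhere.

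To describe $G(x)$, first give $Z(x)$. Then, for each $s$, state whether $x\in\Omega_s$, and if so give the level of $I$, the piece containing $x$, and the two rounded values. Each rounded value has $O(T/\delta)$ possibilities given $Z_s(x)$. This determines $G_s(x)$ unless $x$ is in an end piece. In that case we also give the value of $Z_s$ at the nearby endpoint of $I$, at a cost of at most $\Lambda$. The end pieces for each $s$ have total length at most $2\delta$, so
\[
\int_0^1H(G(x))\,dx\le\Lambda+2\delta k\Lambda+O(k\ln(2dk)).
\]
As $d\ge\sqrt k/A$, Lemma~\ref{lem:lipschitz} applies to $F_s(x)=(G_s(x)-x)/(3T)$ with $\gamma=O_A(k^{-1/4})$.

Outside $\Omega_s$ we have $\ln Z_s'\le G_s'-1$, and on $\Omega_s$ we have $\ln Z_s'\le G_s'-1+2\sqrt{Z_s'}$. Moreover $\int_{\Omega_s}\sqrt{Z_s'}\le T^{-1/2}$ by Cauchy--Schwarz. Hence
\[
\int(1+\psi_s)\ln Z_s'\le3T\int F_s'\psi_s+4T^{-1/2}.
\]
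The expected average of the right side is at most $O_A(Tk^{-1/512}+T^{-1/2})=O_A(k^{-1/2048})$.
\end{proof}

\subsection{A coloring that is hard to count}

\begin{lemma}\label{lem:count}
Let $m$ and $t$ be powers of two with $\log m\ge\max(t,16)$. There is a random coloring $\chi\colon\{1,\dots,m\}\to\{1,\dots,t\}$ with the following property. Suppose that $Z_1,\dots,Z_t$ are random strictly increasing functions on $\{0,\dots,m\}$, and that for each $x$ the vector $Z(x)$ takes at most $m^A$ values, where $A\ge1$. Then
\[
\E\,\frac1m\sum_{x=1}^m\ln\bigl(Z_{\chi(x)}(x)-Z_{\chi(x)}(x-1)\bigr)\le
\E\,\frac1t\sum_{s=1}^t\ln\frac{Z_s(m)-Z_s(0)}m+O_A(1).
\]
\end{lemma}
\begin{proof}
We hold an elimination tournament among the colors, with rounds indexed by $k=t/2,t/4,\dots,1$. Let $d_k$ be the largest odd integer not exceeding $\log m/(4\sqrt k)$. Then
\[
d_k\ge\frac{\log m}{12\sqrt k}\ge\frac{\sqrt k}{12},\qquad\sum_kd_k\le\log m .
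\]
Initially there is one interval, $[0,m)$, on which all colors are alive. In round $k$, pair up the $2k$ colors alive on each current interval $I$, and divide $I$ into $2^{d_k}$ equal intervals. Each pair $(s,s')$ receives an independent majority function $\psi$ of depth $d_k$, rescaled to $I$. Color $s$ stays alive where $\psi=1$, and $s'$ stays alive where $\psi=-1$. Let $\chi(x)$ be the last color alive on $[x-1,x)$.

Let $\Psi$ be the expected logarithm of the mean slope of $Z_s$ on $I$, for a uniformly random current interval $I$ and a uniformly random color $s$ alive on it. Initially $\Psi$ is the first term on the right of the claimed inequality. At the end it is at least the left side, by concavity.

To bound the increase in round $k$, condition on the earlier rounds and fix $I$. Interpolate $Z_s$ linearly between the endpoints of the new subintervals of $I$, and rescale its domain and range to $[0,1]$, obtaining $\tilde Z_s$. The increase on $I$ is
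\[
\frac1{2k}\sum_{(s,s')}\E\int_0^1\Bigl((1+\psi)\ln\tilde Z_s'+(1-\psi)\ln\tilde Z_{s'}'\Bigr).
\]
Each vector $\tilde Z(x)$ is determined by the values of $Z$ at four fixed points, so it takes at most $m^{4A}\le\exp(48Ad_k\sqrt k)$ values. Apply Lemma~\ref{lem:monotone} separately to the first and second members of the pairs. The increase is at most $O_A(k^{-1/2048})$, and these bounds have a bounded sum over powers of two.
\end{proof}

\subsection{Superpatterns for 321-avoiding permutations}

A \emph{$w$-block} consists of two increasing sequences of length $w$, the first entirely above and to the left of the second. Let $\nu_w(\sigma)$ be the largest number of $w$-blocks whose direct sum is contained in $\sigma$. Write $\lis(\sigma)$ for the length of a longest increasing subsequence. The next lemma adapts the idea of splitting at a largest layer, used for layered permutations in~\cite{AEPV}.

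\begin{lemma}\label{lem:scales}
For every permutation $\sigma$, we have $\sum_ww\,\nu_w(\sigma)\le4(|\sigma|-\lis(\sigma))$, where $w$ ranges over the powers of two.
\end{lemma}
\begin{proof}
We use induction on $|\sigma|$. If there is no block, the sum is zero. Otherwise let $w^*$ be the largest power of two for which $\sigma$ contains a $w^*$-block. Separate the two halves of that block by a horizontal and a vertical line, dividing $\sigma$ into four smaller permutations $\sigma^1,\dots,\sigma^4$.

In a direct sum of blocks, each line cuts at most one block. Thus $\nu_w(\sigma)\le2+\sum_i\nu_w(\sigma^i)$ for $w\le w^*$. An increasing subsequence misses either the upper left or the lower right quadrant, so $\lis(\sigma)\le\sum_i\lis(\sigma^i)-w^*$. The result follows because $\sum_{w\le w^*}2w<4w^*$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every $S_n(321)$-superpattern has size $\Omega(n\log^2n/\log\log n)$.
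\end{theorem}
\begin{proof}
Put $L=\log n$, and let $\sigma$ be a superpattern of size $N$. We may assume $N\le nL^2$. Note that $\sigma$ also contains all shorter $321$-avoiding permutations. Let $t$ be the largest power of two not exceeding $L/\log L$, and let $m$ be a power of two between $n^{1/3}$ and $n^{1/2}$. Put $w=\varepsilon tm$, where $\varepsilon$ is a small constant power of two to be chosen. We will show that
\begin{equation}\label{eq:goal}
w\,\nu_w(\sigma)\ge\varepsilon tn/40 .
\end{equation}
There are $\Omega(L)$ choices of $m$, so Lemma~\ref{lem:scales} then gives $N=\Omega(tnL)$, as required.

\emph{The patterns.} A \emph{thread} is the word $\theta=1\,2\cdots(2t)$. Given a coloring $\chi$, let $u_x$ consist of $t$ copies of the letter $2\chi(x)$, and let $u_x'$ consist of $t$ copies of $2\chi(x)-1$. Form the word
\[
\omega_\chi=(\theta u_1\theta u_2\cdots\theta u_m\theta)\,(\theta u_1'\theta u_2'\cdots\theta u_m'\theta),
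\]
of length at most $10mt$. Number the threads in each half from $0$ to $m$. Let $M=\lfloor n/(10mt)\rfloor\ge n/(20mt)$. For every $\chi$, fix an occurrence in $\sigma$ of the direct sum of $M$ copies of $\pi(\omega_\chi)$.

The points for successive letters of a thread are consecutive in this pattern, alternately in horizontal and in vertical order. The \emph{stretch} of the thread is the sum of the corresponding $2t-1$ coordinate differences in $\sigma$. On each axis these differences span nonoverlapping intervals, so the mean stretch is at most $2N/(2Mm)\le L^3$. Call a thread \emph{tight} if its stretch is at most $L^5$. All but an $L^{-2}$ fraction of the threads are tight. A thread is determined by its first point and its differences. Hence, over all $\chi$, there are at most $NL^{10t}\le n^{12}$ possible images of a tight thread.

\emph{The counters.} Choose $\chi$ as in Lemma~\ref{lem:count}, and choose one of the $M$ copies uniformly at random. In this copy, let $p_s(x)$ be the point for letter $2s$ in thread $x$ of the first half. Let $p_s'(x)$ be the point for letter $2s-1$ in thread $x$ of the second half. Call an index $x$ \emph{good} if both threads numbered $x$ are tight.

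If no good index is at most $x$, put $f_s(x)=0$. Otherwise let $x_0$ and $x_1$ be the first and last good indices that are at most $x$, and put
\[
f_s(x)=\min\bigl\{\lis[p_s(x_0),p_s(x_1)],\ \lis[p_s'(x_0),p_s'(x_1)]\bigr\},
\]
where $[p,p']$ is the part of $\sigma$ in the closed rectangle with corners $p$ and $p'$. The vector $f(x)$ is either zero or determined by four tight threads. Each $f_s$ is nondecreasing. If $x-1$ and $x$ are good and $\chi(x)=s$, the points of $u_x$ and $u_x'$ show that $f_s(x)\ge f_s(x-1)+t$.

Call a color $s$ \emph{rich} if $f_s(m)\ge w$, and \emph{poor} otherwise. Set $Z_s(x)=tx$ for rich colors and $Z_s(x)=f_s(x)+x$ for poor colors. For each $x$, the vector $Z(x)$ takes at most $2^t(n^{48}+1)\le m^{150}$ values, so Lemma~\ref{lem:count} applies with $A=150$.

All increments of $Z$ are at least one. The increment of $Z_{\chi(x)}$ at $x$ is at least $t$ when $x-1$ and $x$ are good, and this fails for an expected fraction of at most $8L^{-2}$ of the indices. So the left side in Lemma~\ref{lem:count} is at least $\ln t-1$. Rich colors have mean slope $t$, and poor colors have mean slope at most $\varepsilon t+1\le2\varepsilon t$. If $\beta$ is the expected fraction of poor colors, we obtain
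\[
\ln t-1\le\ln t-\beta\ln\frac1{2\varepsilon}+C
\]
for an absolute constant $C$. Choose $\varepsilon$ small enough that this forces $\beta\le1/2$.

\emph{The blocks.} For some $\chi$, at least $Mt/2$ pairs of a copy and a color are rich. For each such pair, the rectangles $[p_s(0),p_s(m)]$ and $[p_s'(0),p_s'(m)]$ both contain increasing sequences of length $w$. The first rectangle is above and to the left of the second, so these sequences form a $w$-block.

Within one copy, the rectangles for $s+1$ lie in a later column than those for $s$. They are also higher, because $p_{s+1}'(0)$ follows $p_s(m)$ in row $s$. The blocks from all copies therefore form a direct sum. Thus $\nu_w(\sigma)\ge Mt/2\ge n/(40m)$, which is~\eqref{eq:goal}.
\end{proof}

\section{Dominance drawing}

\subsection{Partial orders of bounded width}

\begin{theorem}\label{thm:dom}
For fixed $r\ge2$, dominance drawings of the $n$-element partial orders of dimension at most two and width at most $r$ have universal point sets of size $n^{2-2/r+o(1)}$.
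\end{theorem}
\begin{proof}
As observed in~\cite{BDE}, a dominance drawing can be sheared into the plot of a permutation, whose decreasing subsequences are antichains. This permutation avoids $(r+1)\cdots21$, so the plot of the superpattern from Theorem~\ref{thm:general} is universal.
\end{proof}

\subsection{Partial orders of width two}

Every partial order of width two has a dominance drawing~\cite{BDE}. A universal point set need only contain one drawing of each order, so the lower bound requires a further argument.

\begin{theorem}\label{thm:domtwo}
The smallest universal point set for dominance drawings of the $n$-element partial orders of width two has size $\Theta(n\log^2n/\log\log n)$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} as in the previous proof. For the lower bound, shear a universal point set into a permutation $\sigma$ with the same dominance relation, and put $n'=\lfloor(n-3)/4\rfloor$.

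Represent a given member of $S_{n'}(321)$ by a word as in Lemma~\ref{lem:words}, and prepend the decreasing word $(n-n')\cdots2\,1$. The resulting permutation $\pi$ has length $n$, and its inversion graph is connected: the prefix forms a path, and each later letter $i$ is adjacent to the letter $i+1$ of the prefix.

Consider a drawing in $\sigma$ of the dominance order of $\pi$. It has no decreasing subsequence of length three. So each point is either the upper left member of all its incomparable pairs, or the lower right member of all of them. Incomparable points have opposite types. By connectivity there are only two ways to assign types, and they give the patterns $\pi$ and $\pi^{-1}$. Hence the direct sum of $\sigma$ and $\sigma^{-1}$ is an $S_{n'}(321)$-superpattern, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Conclusion}

We have determined, up to constant factors, the optimal sizes of $321$-avoiding superpatterns and of universal point sets for width-two partial orders. For longer decreasing patterns we have proved a stronger upper bound than the one proposed in~\cite{BDE}, but we have not shown it to be optimal. The following questions remain open.
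\begin{itemize}
\item Is the exponent $2-2/r$ best possible for $r\ge3$? Our only lower bound in this range is that of Theorem~\ref{thm:lower}. For $4321$-avoiding permutations, the optimal size lies between $n\log^2n/\log\log n$, up to a constant, and $n^{4/3+o(1)}$.
\item Is the optimal size for $321$-avoiding permutations asymptotic to a constant times $n\log^2n/\log\log n$? The constants in our two bounds are far apart.
\end{itemize}

\end{document}
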